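\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\K{{\mathbb K}}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\renewcommand{\arraystretch}{1.15}

\title{Potential algebras with few generators:\\ a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iyudu and Shkarin classified the quadratic twisted potential algebras on three generators and the cubic ones on two generators, and bounded the growth of potential algebras from below. We give a short proof of both results and correct some entries of the classification. The hardest step, exactness for the algebras of Sklyanin type, is reduced to a dimension count for the modules $A/xA$. It uses no elliptic curves, central elements or Gr\"obner bases.
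\end{abstract}

\section{Introduction}

The ground field $\K$ is algebraically closed, with $6\neq0$ in $\K$. We fix $\theta,i\in\K^*$ of orders $3$ and $4$. The Hilbert series of a graded space $B$ is $H_B=\sum(\dim B_j)t^j$, and series are compared coefficientwise. Let $V$ have basis $x_1,\dots,x_n$ (or $x,y,z$), and let $T=\bigoplus V^j$ be its tensor algebra. Each $p\in V^*$ defines a left and a right derivative on $T$:
$$
\delta_p(vw)=\delta^R_p(wv)=p(v)w\qquad(v\in V,\ w\in T).
$$
Both vanish on constants. We write $\delta_x$ when $p$ is the $x$-coordinate.

An element $F\in T$ is a {\it potential} if $\delta_pF=\delta_p^RF$ for all $p$, that is, if it is invariant under cyclic shifts of words. It is a {\it twisted potential} if its left and its right derivatives span the same space $R$. Its algebra is $A=A_F=T/(R)$, and it is {\it non-degenerate} if $\dim R=n$. When $F$ has no terms of degree below $3$, there is a complex
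\begin{equation}\label{cx}
0\to A\xrightarrow{d_3}A^n\xrightarrow{d_2}A^n\xrightarrow{d_1}A\to\K\to0,
\end{equation}
where $d_3(u)_j=x_ju$, $d_2(u)_j=\sum_l(\delta_{x_j}\delta^R_{x_l}F)u_l$ and $d_1(u)=\sum_jx_ju_j$. The algebra is called {\it exact} if this complex is exact.

A homogeneous $F$ of degree $k$ is said to have {\it type} $(n,k)$. For such $F$, exactness gives
$$
H_A=1/D,\qquad\text{where}\quad D=1-nt+nt^{k-1}-t^k.
$$
We call $A$ {\it proper} if $\dim A_k=n^k-2n^2+1$, which is the value predicted by $1/D$. A quadratic algebra is {\it PBW} if it has a quadratic Gr\"obner basis for some basis of $V$ and some monomial order. Isomorphisms of algebras are graded. Two tensors are {\it equivalent} if they lie in one $GL(V)$-orbit; in particular, non-zero multiples of a tensor are equivalent to it.

The tables use the following notation. For $\sigma\in GL(V)$ put $C_\sigma(vw)=w\,\sigma(v)$, where $v\in V$. Suppose that $\sigma$ is diagonal and that a word $w$ has $d$ distinct cyclic shifts. We call $w$ {\it admissible} if the eigenvalues of its first $d$ letters have product $1$, and then put
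$$
[w]=w+C_\sigma w+\dots+C_\sigma^{d-1}w.
$$
The bracket is extended linearly. For example, $[x^2y]=x^2y+\alpha xyx+\alpha^2yx^2$ if $\sigma x=\alpha x$. Set
$$
\Delta=[xyz]-[yxz],\qquad \Omega=[x^2y^2]-2[xyxy],\qquad G^u=(1\otimes u\otimes\dots\otimes u^{k-1})G
$$
for $G\in V^k$ and $u\in GL(V)$. We need two unipotent substitutions, which fix the variables not shown:
$$
\phi:\ y\mapsto y+x;\qquad\qquad\psi:\ z\mapsto z+x,\quad y\mapsto y-2z-x.
$$

\begin{theorem}\label{main}
Up to isomorphism, the twisted potential algebras of types $(3,3)$ and $(2,4)$ are exactly those of Tables $1$--$3$. Different rows give non-isomorphic algebras. Within a row, two algebras are isomorphic if and only if their parameters are related by a composition of the listed identifications. Moreover:
\begin{itemize}\itemsep=0pt
\item[\rm(a)] The algebras of Tables $1$ and $2$ are exact, proper and non-degenerate, with Hilbert series $(1-t)^{-3}$ and $(1+t)^{-1}(1-t)^{-3}$ respectively. They are potential algebras precisely when $\sigma=1$ and neither $\phi$ nor $\psi$ is applied.
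\item[\rm(b)] The algebras of Table $1$ are Koszul. The non-PBW ones are {\rm Q1, Q10, Q11}, and {\rm Q13} with $a^2\neq-4$.
\item[\rm(c)] The algebras of Table $3$ are not exact and have the listed series. Only {\rm N13} and {\rm N19} are proper. The non-potential ones are {\rm N5, N8, N10} and those with $a\neq1$. The algebras {\rm N1--N11} are PBW and Koszul, while {\rm N12} and {\rm N13} are neither.
\end{itemize}
\end{theorem}

Here $\alpha\in\K^*$ and $a,b,c\in\K$. The column $\sigma$ gives the diagonal matrix used in the brackets. The last column names the corresponding families of \cite{IS}, whose coordinates and parameters differ from ours.

\begin{center}\footnotesize
\begin{tabular}{|l|l|l|p{2.7cm}|p{3.9cm}|l|}
\multicolumn{6}{c}{Table 1. Exact algebras of type $(3,3)$}\\ \hline
&$F$&$\sigma$&Conditions&Identifications&\cite{IS}\\ \hline
Q1&$x^3{+}y^3{+}z^3{+}a[xyz]{+}b[yxz]$&$1$&$(a+b)^3\neq-1$,\newline $(a,b)\neq(0,0)$,\newline $(a^3,b^3)\neq(1,1)$&$(a,b)\mapsto(\theta a,\theta b)$,\newline $\bigl(\frac{1+\theta a+\theta^2b}{1+a+b},\frac{1+\theta^2a+\theta b}{1+a+b}\bigr)$&P1\\
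Q2&$[xyz]-a[yxz]$&$(\frac ab,\frac ca,\frac bc)$&$abc\neq0$&$(a,b,c)\mapsto(b,c,a)$,\newline $(a^{-1},c^{-1},b^{-1})$&P2, T1\\
Q3&$[xyz]-a[yxz]+z^3$&$(\alpha,\alpha^{-1},1)$&$a\neq0$&$(a,\alpha)\mapsto(a^{-1},\alpha^{-1})$&P4, T2\\
Q4&$[xyz]-a[yxz]+x^3+z^3$&$1$&$a\neq0$&$a\mapsto a^{-1}$&P3, P7\\
Q5&$\Delta+[x^2y]+z^3$&$1$&&&P5\\
Q6&$\Delta+[x^2y]+[z^2x]$&$1$&&&P6\\
Q7&$\Delta+[x^2z]$&$(\alpha,\alpha,\alpha^{-2})$&&&P8, T9\\
Q8&$\Delta+[x^2z]+z^3$&$(-1,-1,1)$&&&T10\\
Q9&$[x^2y]+[z^2y]$&$(\alpha,\alpha^{-2},-\alpha)$&&$\alpha\mapsto-\alpha$&T11\\
Q10&$[x^2y]+[y^2z]+z^3$&$(\alpha,-1,1)$&$\alpha=\pm i$&&T12, T13\\
Q11&$[x^2y]+[y^2z]+[z^2x]$&$(\alpha,\alpha^{-2},\alpha^4)$&$\alpha$ of order $9$&$\alpha\mapsto\alpha^4$&T14, T15\\
Q12&$x^3+[y^2x]+[z^2x]$&$(1,1,-1)$&&&T16\\
Q13&$ax^3+[x^2y]+y^3+[z^2x]$&$(1,1,-1)$&&$a\mapsto-a$&T17, T18\\
Q14&$(\Delta+a[x^2z])^\phi$&$(\alpha,\alpha,\alpha^{-2})$&&&T5\\
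Q15&$(\Delta+a[x^2z]+z^3)^\phi$&$(-1,-1,1)$&&&T6\\
Q16&$(\Delta+z^3+a[x^2z]+bx^3)^\phi$&$1$&&$b\mapsto-b$&T7\\
Q17&$(\Delta+[z^2x]+ax^3)^\phi$&$1$&&&T8\\
Q18&$(\Delta+x^3)^\phi$&$1$&&&\\
Q19&$(\Delta+a[x^2y]+a[z^2x])^\psi$&$1$&$a\neq0$&&T3\\
Q20&$(\Delta+ax^3)^\psi$&$1$&&&T4\\ \hline
\end{tabular}

\bigskip
\begin{tabular}{|l|l|l|p{2.6cm}|p{3.5cm}|l|}
\multicolumn{6}{c}{Table 2. Exact algebras of type $(2,4)$}\\ \hline
&$F$&$\sigma$&Conditions&Identifications&\cite{IS}\\ \hline
C1&$x^4+y^4+a[x^2y^2]+b[xyxy]$&$1$&$(2a+b)^2\neq1$,\newline $(a,b)\neq(0,0)$,\newline $(a,b)\neq\pm(1,1)$&$(a,b)\mapsto(-a,-b)$,\newline $\bigl(\frac{1-b}{1+2a+b},\frac{1-2a+b}{1+2a+b}\bigr)$&P19\\
C2&$[x^2y^2]+a[xyxy]$&$(\alpha,\alpha^{-1})$&&$(a,\alpha)\mapsto(a\alpha^{-1},\alpha^{-1})$&P20, T24\\
C3&$[x^2y^2]+a[xyxy]+x^4$&$1$&&&P21\\
C4&$\Omega+[x^3y]$&$1$&&&P22\\
C5&$[x^2y^2]+[x^3y]$&$-1$&&&T33\\
C6&$[x^2y^2]$&$(\alpha,-\alpha^{-1})$&&$\alpha\mapsto-\alpha^{-1}$&T28\\
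C7&$[x^2y^2]+x^4$&$(1,-1)$&&&\\
C8&$(\Omega+ax^4)^\phi$&$1$&&&T27\\
C9&$([x^2y^2]+a[x^3y])^\phi$&$-1$&&&T25\\
C10&$[x^3y]+y^4$&$(\alpha,1)$&$\alpha=\theta^{\pm1}$&&T29, T30\\
C11&$[x^3y]+[y^3x]$&$(\alpha,-\alpha)$&$\alpha^4=-1$&$\alpha\mapsto-\alpha$&T31, T32\\ \hline
\end{tabular}

\bigskip
\begin{tabular}{|l|c|l|l|l|}
\multicolumn{5}{c}{Table 3. Non-exact algebras ($a\neq0$; no identifications)}\\ \hline
&$n$&Basis of $R$&Hilbert series&\cite{IS}\\ \hline
N1&3&none&$1/(1-3t)$&P18\\ \hline
N2&3&$x^2$&$(1+t)/(1-2t-2t^2)$&P17\\ \hline
N3&3&$x^2,\ y^2$&&P15\\
N4&3&$x^2,\ xy+ayx$&$(1+t)/(1-2t-t^2)$&P16, T22\\
N5&3&$xy,\ yx$&&T23\\ \hline
N6&3&$x^2,\ y^2,\ z^2$&&P11\\
N7&3&$x^2,\ xy+ayx,\ z^2$&&P10, T19\\
N8&3&$xy,\ yx,\ z^2$&$(1+t)/(1-2t)$&T21\\
N9&3&$x^2,\ xz+azx,\ xy+a^2yx+z^2$&&P13, T20\\
N10&3&$x^2,\ xz+zx,\ xy+yx+z^2+zx$&&\\
N11&3&$yz,\ zx,\ xy$&&P12\\ \hline
N12&3&$yz,\ zx,\ xy+z^2$&$(1+t+t^2+t^3+t^4)/(1-2t+t^2-t^3-t^4)$&P14\\ \hline
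N13&3&$yz,\ zx+y^2,\ xy+z^2$&$(1+t)(1+t^2)(1+t+t^2)/(1-t-t^3-2t^4)$&P9\\ \hline
N14&2&none&$1/(1-2t)$&P28\\ \hline
N15&2&$x^3$&$(1+t+t^2)/(1-t-t^2-t^3)$&P27\\ \hline
N16&2&$x^3,\ y^3$&&P24\\
N17&2&$x^3,\ x^2y+axyx+a^2yx^2$&$(1+t+t^2)/(1-t-t^2)$&P25, T34\\
N18&2&$xyx,\ yxy$&&P26\\ \hline
N19&2&$xyx,\ yxy+x^3$&$(1+t^2)(1+t+t^2+t^3+t^4)/(1-t-t^4-t^5)$&P23\\ \hline
\end{tabular}
\end{center}

\begin{remark}
Theorem~\ref{main} combines Theorems 1.6--1.9 of Iyudu and Shkarin \cite{IS}. Apart from misprints, their lists of twisted algebras need the following changes.
\begin{itemize}\itemsep=0pt
\item They omit Q18, C7 and N10, and the value $a=0$ should be allowed in T8. The algebra C7 is type $S_2'$ of \cite{AS}.
\item Interchanging $x$ and $y$ gives isomorphisms within T24 and within T28.
\item T26 is not a twisted potential when $a\neq0$: its element $\delta^R_xF-\delta_xF=x^2y-2xyx+yx^2$ is not a combination of the left derivatives. For $a=0$ it belongs to T27.
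\end{itemize}
\end{remark}

The same method proves the growth theorem \cite[Theorem 1.12]{IS}, which answered a question of Iyudu and Smoktunowicz \cite{ISm}.

\begin{theorem}\label{growth}
Suppose $n\geq2$, $k\geq3$ and $(n,k)\neq(2,3)$, and let $F$ be a potential without terms of degree below $k$. Then $\dim A_F=\infty$. For $(n,k)=(3,3)$ and $(2,4)$ the growth of $A_F$ is at least cubic, and this bound is attained. In all other cases the growth is exponential.
\end{theorem}

The main difficulty in Theorem~\ref{main} is exactness. For the Sklyanin algebras Q1 it is quoted in \cite{IS} from Artin, Tate and Van den Bergh \cite{ATV}, whose proof uses coordinate rings of curves of genus one. The later proofs in \cite{IS1,IS2} track Gr\"obner bases through all degrees. For C1, the proof in \cite{IS} has seven special cases and a long general one, based on an explicit central element. The related classifications of Mori--Smith \cite{MS}, Mori--Ueyama \cite{MU}, and Itaba, Matsuno and Saito \cite{IM,Ma,IMS} rest on \cite{ATV}.

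We replace all these exactness arguments by Lemma~\ref{squeeze} and Proposition~\ref{crit}. The criterion in that proposition is, in substance, the one in \cite[Theorem 1]{ATV}; our contribution is its elementary proof. The point is to bound all the modules $A/xA$, $x\in V$, in a single induction, so that no coordinates have to be tracked. Lemma~\ref{squeeze} also removes the lifting of non-zero-divisors used for Theorem~\ref{growth} in \cite{IS,IS3}.

Several ingredients are borrowed. Point modules, line modules and the exact sequence linking them come from \cite{ATV,ATV2}, and Tate and Van den Bergh \cite{TV} argue inductively with such modules, using the elliptic curve. Playing an upper bound for a one-sided quotient against a lower bound for $H_A$ is an idea of \cite{IS,IS1,IS2}. Sorting twisted potentials by the eigenvalues of the twist goes back to \cite{AS}, and sorting potentials by their commutative images is done in \cite{MS,MU,IS}. The operation $G\mapsto G^u$ is Zhang's twist \cite{Zh} in the form of \cite{MS2}; it is applied to these algebras in \cite{IM}. Here it replaces the linear systems solved in \cite{IS} for each Jordan form.

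Section 2 collects linear algebra. Section 3 contains the exactness arguments and proves Theorem~\ref{growth}. Sections 4--6 prove Theorem~\ref{main}.

\section{General background}

We use the diamond lemma \cite{Be} and two facts from \cite{PP}: PBW algebras are Koszul, and $1/H_A(-t)$ has non-negative coefficients when $A$ is Koszul.

\subsection{The twist}

Let $F$ be a twisted potential of type $(n,k)$, and let $r_j$ be a basis of $R$. Then $F=\sum u_jr_j=\sum r_jv_j$, where both families $u_j$ and $v_j$ are linearly independent in $V$. Thus $C_\sigma F=F$ for any $\sigma\in GL(V)$ with $\sigma u_j=v_j$. Conversely, every tensor fixed by some $C_\sigma$ is a twisted potential. If $F$ is non-degenerate, then $\sigma$ is unique and is called its {\it twist}.

The equation $C_\sigma F=F$ also shows that $F$ involves the same subspace of $V$ in each tensor position. So a degenerate $F$ is a non-degenerate twisted potential in fewer variables.

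\begin{lemma}\label{jordan}
Let $k\in\{3,4\}$. Every non-degenerate twisted potential of degree $k$ is uniquely of the form $G^u$, where $G$ is a non-degenerate twisted potential with diagonalizable twist $\sigma$, and $u$ is a unipotent substitution fixing $G$. Every such pair $(G,u)$ occurs. The map $u$ commutes with $\sigma$, the twist of $G^u$ is $u^k\sigma$, and its relations are obtained from those of $G$ by applying $1\otimes u\otimes\dots\otimes u^{k-2}$.
\end{lemma}

\begin{proof}
Let $G$ have an arbitrary twist $\sigma$, and let $u$ fix $G$. Uniqueness of the twist gives $u\sigma=\sigma u$. The identity $C_{u^k\sigma}(G^u)=(u^{\otimes k}C_\sigma G)^u$ holds for products of vectors, hence for all tensors. So $G^u$ has twist $u^k\sigma$. Taking right derivatives gives its relations.

Now let $F$ have twist $\tau$. Since $C_\tau^k=\tau^{\otimes k}$, the substitution $\tau$ fixes $F$. As $k\neq0$ in $\K$, the unipotent part of $\tau$ has a unique unipotent $k$-th root $u$. This root lies in the Zariski closure of the group generated by $\tau$, so it fixes $F$. Take $G=F^{u^{-1}}$. Uniqueness follows from that of the Jordan decomposition.
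\end{proof}

We shall therefore put $\sigma$ in diagonal form and list the pairs $(G,u)$ up to the centralizer of $\sigma$. Each $G$ is a linear combination of the brackets of admissible words. If the eigenvalues of $\sigma$ are distinct, then $u=1$, and the only equivalences are scalings and permutations of the variables. We use without comment that non-zero coefficients of brackets with linearly independent multidegrees can be scaled to $1$.

\subsection{Some canonical forms}\label{forms}

The following facts are classical. In degrees at most $4$ we identify symmetric tensors with their commutative images.

\smallskip
(i) Let $E_\alpha\subset V^k$ be the space fixed by $C_\sigma$ for the scalar $\sigma=\alpha$. It is zero unless $\alpha^k=1$. Since $k!\neq0$, Schur--Weyl duality gives the following $GL(V)$-modules:
$$
\begin{array}{lll}
(2,3):&E_1=S^3V,&E_{\theta^{\pm1}}\cong V\otimes\det;\\
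(3,3):&E_1\cong S^3V\oplus\det,&E_{\theta^{\pm1}}\cong\mathfrak{sl}(V)\otimes\det;\\
(2,4):&E_1\cong S^4V\oplus\det^2,&E_{\pm i}\cong S^2V\otimes\det,\qquad E_{-1}\cong(S^2V\otimes\det)\oplus\det^2.
\end{array}
$$
Indeed, a long cycle has eigenvalues $\theta^{\pm1}$ on the Specht module of shape $(2,1)$, eigenvalues $-1,\pm i$ on that of shape $(3,1)$, and $\pm1$ on that of shape $(2,2)$. The three one-dimensional summands are spanned by $\Delta$, $\Omega$ and $[x^2y^2]$ respectively.

\smallskip
(ii) A non-zero quadratic tensor in $x,y$ is equivalent to exactly one of $x^2$, $xy-yx+x^2$ and $xy-ayx$, where $a\in\K$ is determined up to inversion. To see this, reduce its symmetric part to $0$, $x^2$ or $xy+yx$.

\smallskip
(iii) A binary quartic has exactly one of the forms $0$, $x^4$, $x^3y$, $x^2y^2$, $x^4+x^2y^2$, and $x^4+cx^2y^2+y^4$ with $c^2\neq4$. For the last form, $y\mapsto-y$ and $x\leftrightarrow y$ generate the group of double transpositions of the roots. An equivalence between two such forms therefore normalizes this group in $PGL_2$. The normalizer is the octahedral group, generated by $y\mapsto iy$ and $(x,y)\mapsto(x+y,x-y)$.

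\smallskip
(iv) A singular ternary cubic is equivalent to exactly one of
\begin{gather}
0,\quad z^3,\quad x^3+z^3,\quad x^2z,\quad x^2y+z^3,\quad x^2y+xz^2,\label{unst}\\
xyz,\quad xyz+z^3,\quad xyz+x^3+z^3.\label{nodal}
\end{gather}
A smooth one is equivalent to $x^3+y^3+z^3+3cxyz$ with $c^3\neq-1$. A projective equivalence between two such forms permutes their nine common flexes, so it lies in the Hessian group. This group is generated by the cyclic permutation of the variables, $z\mapsto\theta z$, and $(x,y,z)\mapsto(x+y+z,\ x+\theta^2y+\theta z,\ x+\theta y+\theta^2z)$; see \cite{AD}.

\section{General results on twisted potential algebras}

\subsection{Exactness from one quotient}

Let $J$ be the ideal of $T$ generated by $V$. For $A=T/I$ put $A^{(j)}=T/(I+J^{j+1})$ if $j\geq0$, and $A^{(j)}=0$ if $j<0$. Define integers $b_j$ by $\sum b_jt^j=1/((1-t)D)$. The next lemma holds over any field.

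\begin{lemma}\label{squeeze}
Let $F$ be a twisted potential without terms of degree below $k$, where $k\geq3$, and let $A=A_F$. Suppose that for some $x\in V$,
\begin{equation}\label{hyp}
\dim A^{(j)}/xA^{(j)}\leq b_j-b_{j-1}\qquad\text{for all }j\geq0.
\end{equation}
Then $\dim A^{(j)}=b_j$ for all $j$. If $F$ has type $(n,k)$, then $A$ is also exact, and \eqref{hyp} follows from $H_{A/xA}\leq(1-t)/D$.
\end{lemma}

\begin{proof}
For $j\geq0$, the maps of \eqref{cx} induce a complex
\begin{equation}\label{trunc}
0\to A^{(j-k)}\xrightarrow{d_3}(A^{(j-k+1)})^n\xrightarrow{d_2}(A^{(j-1)})^n\xrightarrow{d_1}A^{(j)}\to\K\to0.
\end{equation}
It is clearly exact at $\K$ and at $A^{(j)}$. If $\sum x_lu_l$ belongs to
$$
\textstyle I+J^{j+1}=V(I+J^j)+\sum_m(\delta^R_{x_m}F)T,
$$
then applying the $\delta_{x_l}$ shows that $(u_l)$ is in the image of $d_2$. So it is exact at $(A^{(j-1)})^n$ too.

Put $a_j=\dim A^{(j)}$. Let $h_j$ be the dimension of the homology of \eqref{trunc} at $(A^{(j-k+1)})^n$. Let $e_j$ be the dimension of the kernel of left multiplication $x:A^{(j-1)}\to A^{(j)}$. We prove by induction that $a_j=b_j$ and $h_j=e_j=0$. This is trivial for $j<0$.

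Let $j\geq0$. Since $e_{j-k+1}=0$, the map $d_3$ in \eqref{trunc} is injective. Counting dimensions gives
$$
a_j=1+nb_{j-1}-nb_{j-k+1}+b_{j-k}+h_j=b_j+h_j.
$$
On the other hand, \eqref{hyp} gives
$$
a_j\leq(b_j-b_{j-1})+(a_{j-1}-e_j)=b_j-e_j.
$$
This completes the induction and shows that \eqref{trunc} is exact.

If $F$ has type $(n,k)$, then \eqref{trunc} is the sum of the graded pieces of \eqref{cx} of degree at most $j$. The last assertion follows by taking partial sums of coefficients.
\end{proof}

\subsection{Two sources of exact algebras}

\begin{proposition}\label{crit}
Let $F$ be a twisted potential of type $(3,3)$ or $(2,4)$ such that
\begin{equation}\label{star}
\delta_pF\notin vT\qquad\text{for all non-zero }p\in V^*\text{ and }v\in V.
\end{equation}
Then $A=A_F$ is exact.
\end{proposition}

\begin{proof}
For type $(3,3)$, condition \eqref{star} says that $\delta_pF$ has rank at least $2$ when $p\neq0$. For type $(2,4)$, it says that $\delta_q\delta_pF\neq0$ when $p,q\neq0$. In both cases $\dim R=n$ and $D=(1-t)^2(1-t^{k-2})$.

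\smallskip
{\it Step 1. Let $M$ be a graded right $A$-module generated by $M_0$. If $\dim M_j\leq1$ for $j\leq k-2$, then $\dim M_j\leq1$ for all $j$.}

If a component vanishes, so do all later ones. So suppose that $k-1$ consecutive components are lines, spanned by $m_0,\dots,m_{k-2}$. There are non-zero $p_l\in V^*$ with $m_{l-1}v=p_l(v)m_l$ for $v\in V$. Since $m_0R=0$, the element $m_{k-2}$ is annihilated by the subspace $\delta_{p_{k-2}}\cdots\delta_{p_1}R$ of $V$. This subspace consists of the right derivatives of the quadratic tensor $\delta_{p_{k-2}}\cdots\delta_{p_1}F$, which has rank at least $n-1$ by \eqref{star}. Hence the next component $m_{k-2}V$ has dimension at most $1$.

\smallskip
{\it Step 2. For every non-zero $x\in V$ we have $H_{A/xA}\leq(1-t)^{-1}(1-t^{k-2})^{-1}$.}

Let $L=A/xA$. Then $\dim L_j=1$ for $0\leq j<k-2$, and $\dim L_{k-2}=2$. By \eqref{star}, $R$ embeds in $V^{k-1}/xV^{k-2}=L_{k-2}\otimes V$. The maps $\lambda\otimes1:R\to V$, for $\lambda\in L_{k-2}^*$, form a pencil of square matrices. As $\K$ is algebraically closed, one with $\lambda\neq0$ is singular. A non-zero element of its kernel has the form $w\otimes x'$, where $w$ spans $\ker\lambda$ and $x'\neq0$.

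Thus $wx'=0$ in $L$, so $wA$ is a shifted quotient of $A/x'A$. Step 1 applies to $L/wA$, and we obtain
$$
\dim(A/xA)_j\leq1+\dim(A/x'A)_{j-k+2}.
$$
Induction on $j$, for all $x$ at once, proves Step 2. Lemma~\ref{squeeze} now applies.
\end{proof}

Below, words of equal length are ordered lexicographically from the left, with $x_n>\dots>x_1$.

\begin{lemma}\label{words}
Let $F$ be a twisted potential of type $(n,k)\neq(2,3)$, with $n\geq2$ and $k\geq3$. Suppose that $R$ contains elements with leading words
\begin{equation}\label{lead}
x_n^{k-2}x_1,\ \dots,\ x_n^{k-2}x_{n-1}\quad\text{and}\quad x_n^{k-3}x_{n-1}x_1.
\end{equation}
Then $A=A_F$ satisfies $H_{A/x_1A}\leq(1-t)/D$ and is exact, and these elements form a Gr\"obner basis.
\end{lemma}

\begin{proof}
None of the words \eqref{lead} starts with $x_1$, and their only overlap is $x_n^{k-2}x_{n-1}x_1$. Call a word normal if it contains none of them, and let $W$ be the generating series of normal words.

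A letter followed by a normal word is either normal or of the form $mw$, with $m$ in \eqref{lead} and $w$ normal. All such $mw$ arise in this way, except the words $x_n^{k-2}x_{n-1}x_1w'$ with $w'$ normal. Hence $ntW=W-1+(nt^{k-1}-t^k)W$, that is, $W=1/D$.

The normal words not starting with $x_1$ span $A/x_1A$ and have series $(1-t)W$. By Lemma~\ref{squeeze}, $A$ is exact and $H_A=W$. So the normal words are a basis of $A$.
\end{proof}

\subsection{Proof of Theorem~\ref{growth}}

Take $\sigma=1$, $\omega=\sum_{l=1}^{n-1}x_lx_{n-l}$ and $G=[x_n^{k-2}\omega]$. The derivatives of the potential $G$ are
$$
\textstyle x_n^{k-2}x_l+x_lx_n^{k-2}\quad(1\leq l<n)\qquad\text{and}\qquad\sum_{a+b=k-3}x_n^a\omega x_n^b.
$$
They have the leading words \eqref{lead}, so $A_G$ satisfies \eqref{hyp} with $x=x_1$.

Let $B$ be the algebra of the potential $sF+(1-s)G$ over the field $\K(s)$. The dimensions of $B^{(j)}$ and of $B^{(j)}/x_1B^{(j)}$ are coranks of finite matrices over $\K[s]$. They cannot decrease when $s$ is specialized. Putting $s=0$ shows that $B$ satisfies \eqref{hyp}, and so $\dim B^{(j)}=b_j$. Putting $s=1$ then gives $\dim A_F^{(j)}\geq b_j$.

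Let $g_j$ be the dimension of the span in $A_F$ of the words of length at most $j$. We have shown that $g_j\geq b_j$, with equality for $F=G$. For $(n,k)=(3,3)$ and $(2,4)$, the numbers $b_j$ grow like $j^3$.

In the other cases $D(0)=1$, $D(1)=0$ and $D'(1)=(n-1)(k-2)-2>0$. So $D$ has a root in $(0,1)$, and $\limsup b_j^{1/j}>1$. Since $g_{j+l}\leq g_jg_l$, it follows that $\inf_{j\geq1} g_j^{1/j}=\lim g_j^{1/j}>1$. \qed

\section{Twisted potential algebras of type $(2,4)$}

\begin{lemma}\label{nf24}
A twisted potential of type $(2,4)$ either defines one of {\rm N14--N19} or is equivalent to an entry of Table $2$. The equivalences between entries are generated by the listed identifications.
\end{lemma}

\begin{proof}
The degenerate ones are $0$ and $x^4$, which are included in Case 1. For the others we use Lemma~\ref{jordan}.

{\bf Case 1:} $\sigma=1$, $u=1$. Here $G=f+c\Omega$ with $f$ a binary quartic, and a substitution multiplies $c$ by the square of its determinant.

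The forms $0$, $x^4$, $x^3y$ are fixed by scalings of arbitrary determinant, so we may take $c\in\{0,1\}$. The value $c=0$ gives N14, N15, and N17 with $a=1$. The value $c=1$ gives C2 and C3 with $a=-2$, and C4.

The forms $x^2y^2$ and $x^4+x^2y^2$ are fixed only by monomial matrices with $\det^2=1$, so $c$ is an invariant. Thus $G$ is $s[x^2y^2]+t[xyxy]$, with or without $x^4$ added, and the ratio $(s:t)\neq(1:-2)$ is a complete invariant. We get C2 and C3 with $a\neq-2$ if $s\neq0$, and N18 and N19 if $s=0$.

If $f$ has distinct roots, then $G$ has the shape C1 with $(2a+b)^2\neq1$. The two generators in \S\ref{forms}(iii) act on $(a,b)$ by the two maps in the table. The excluded points $(0,0)$, $\pm(1,1)$ form one orbit, which gives N16.

{\bf Case 2:} $\sigma\in\{\pm i,-1\}$, $u=1$. By \S\ref{forms}(i), $G$ determines a binary quadratic form, which we reduce to $0$, $xy$ or $x^2$. For $\sigma=\pm i$ the non-zero forms give $[x^2y^2]$ (C6) and $[x^3y]$ (N17). For $\sigma=-1$ the form $x^2$ gives $[x^3y]+s[x^2y^2]$, which is N17 or C5. The forms $0$ and $xy$ give $s[x^2y^2]+t[xyxy]$, unique up to monomial substitutions, which is C2 or N18.

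{\bf Case 3:} $\sigma=(\alpha,\beta)$ with $\alpha\neq\beta$. Suppose first that $x^3y$ or $y^3x$ occurs in $G$, say the former. Then $\beta=\alpha^{-3}$ and $\alpha^4\neq1$, so $x^4$, $x^2y^2$ and $xyxy$ are not admissible. The word $y^4$ needs $\alpha^3=1$, and $y^3x$ needs $\alpha^4=-1$. This gives N17, C10 or C11.

If neither occurs, non-degeneracy forces $\alpha\beta=\pm1$. For $\alpha\beta=1$ we have $G=s[x^2y^2]+t[xyxy]$, which is C2 or N18. Scalings preserve $t/s$, and $x\leftrightarrow y$ divides it by $\alpha$. For $\alpha\beta=-1$ we get C6, or C7 if a fourth power occurs.

{\bf Case 4:} $u\neq1$. Then $\sigma$ is scalar, and we may take $u=\phi$. The binary forms of degree at most $4$ fixed by $\phi$ are multiples of powers of $x$. By \S\ref{forms}(i), $G$ is therefore $s\Omega+tx^4$, $s[x^2y^2]+t[x^3y]$ or $t[x^3y]$, according as $\sigma$ is $1$, $-1$ or $\pm i$. The centralizer of $\phi$ only rescales these tensors. We get C8, C9, or $G=[x^3y]$. In the last case twisting changes the relations by multiples of $x^3$, so the algebra is N17.
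\end{proof}

\begin{lemma}\label{ex24}
The algebras of Table $2$ are exact.
\end{lemma}

\begin{proof}
In C2--C9, $F$ has degree $2$ in $y$ and contains $xy^2x$ and $y^2x^2$. For $y>x$ its derivatives have leading words $y^2x$ and $yx^2$, so Lemma~\ref{words} applies. In the other rows we check \eqref{star}, writing $p_1,p_2$ for the coordinates of $p$.

For C1 the coefficients of $\delta_q\delta_pF$ are
$$
p_1q_1+ap_2q_2,\qquad ap_1q_1+p_2q_2,\qquad bp_1q_2+ap_2q_1,\qquad ap_1q_2+bp_2q_1.
$$
Suppose that they vanish, with $p,q\neq0$. If one of the four coordinates is zero, then $a=b=0$. If none is, then $a^2=b^2=1$. Both possibilities are excluded.

For C10 and C11 write $\delta_pF=xf+yg$. We have, respectively,
$$
\begin{array}{ll}
f=p_1(xy+\alpha yx)+p_2x^2,&g=\alpha^2p_1x^2+p_2y^2;\\
f=p_1(xy+\alpha yx)+p_2(\alpha^3x^2+\alpha^2y^2),\quad&g=p_1(\alpha^2x^2-\alpha^3y^2)+p_2(yx-\alpha xy).
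\end{array}
$$
We need $f,g$ to be independent for $p\neq0$. This is clear in the first line, and in the second when $p_1p_2=0$. Otherwise their coefficients at $xy,yx$ have determinant $(1+\alpha^2)p_1p_2\neq0$.
\end{proof}

\section{Twisted potential algebras of type $(3,3)$}

\begin{lemma}\label{nf33}
A twisted potential of type $(3,3)$ either defines one of {\rm N1--N13} or is equivalent to an entry of Table $1$. The equivalences between entries are generated by the listed identifications.
\end{lemma}

\begin{proof}
One tensor occurs repeatedly: $P=[x^2y]+[z^2x]$, with $\sigma=(a^2,a^{-4},a^{-1})$. It defines N9. Suppose that $u$ is unipotent, fixes $P$, and preserves the flag $\langle x\rangle\subset\langle x,z\rangle$. Modulo the first two relations of N9, passing to $P^u$ adds a term $\lambda zx$ to the third. The substitution $z\mapsto z+\mu x$ adds $\mu(1-a)zx$. So $P^u$ again defines N9 whenever $a\neq1$.

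{\bf Case 0:} $F$ is degenerate. With at most one variable we get N1 and N2. With two variables we apply Lemma~\ref{jordan} and \S\ref{forms}(i). If $\sigma=1$, then $G$ is $x^3+y^3$ (N3) or $[x^2y]$ (N4), and $u=1$. If $\sigma=\theta^{\pm1}$, then $G=[x^2y]$ and $u\in\{1,\phi\}$; both give N4. If the eigenvalues differ, we may assume that $x^2y$ occurs. The only other possible term is $y^3$, for $\sigma=(-1,1)$. The relations $xy-yx$, $x^2+y^2$ of $[x^2y]+y^3$ give N5 in the basis $x\pm iy$.

{\bf Case 1:} $\sigma=1$, $u=1$. Here $G=f+c\Delta$ with $f$ a ternary cubic, and a substitution multiplies $c$ by its determinant.

The forms \eqref{unst} are fixed by scalings of arbitrary determinant, so we may take $c\in\{0,1\}$. For $c=0$ they give N1, N2, N3, N4, N7, N9. For $c=1$ they give Q2, Q3, Q4, Q7, Q5, Q6. All parameters here equal $1$.

A substitution fixing one of the forms \eqref{nodal} permutes the coordinate lines. Indeed, these are the tangents at the nodes, together with the line of flexes for the last form. It therefore has determinant $\pm1$, and both signs occur. So $G=s[xyz]+t[yxz]+h$, where $h\in\{0,z^3,x^3+z^3\}$, $s+t\neq0$, and $(s:t)$ is determined up to order. This gives Q2--Q4 with $a\neq1$ if $st\neq0$, and N11--N13 if $st=0$.

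If $f$ is smooth, then $G$ has the shape Q1 with $(a+b)^3\neq-1$. The first generator in \S\ref{forms}(iv) fixes $(a,b)$, and the other two act as in the table. The excluded points $(0,0)$ and $(\theta^j,\theta^j)$ form one orbit, which gives N6.

{\bf Case 2:} $\sigma=1$, $u=\phi$. Now $G=f(x,z)+c\Delta$, and non-degeneracy lets us take $c=1$. Modulo scalars, the centralizer of $\phi$ consists of the maps
$$
x\mapsto x,\qquad y\mapsto y+sx+tz,\qquad z\mapsto\lambda z+\mu x\quad(\lambda\neq0).
$$
They act on $h(z)=f(1,z)$ by $h\mapsto\lambda^{-1}h(\lambda z+\mu)$. The orbits are represented by $z^3+3az+b$ (with $b$ up to sign), $3z^2+a$, $3az$ and $1$. These give Q16, Q17, Q14 and Q18.

{\bf Case 3:} $\sigma=1$, $u=\psi$. The cubics fixed by $\psi$ are spanned by $x^3$ and $x(xy+z^2)$. Indeed, both are fixed. If $x,z,y$ have weights $0,1,2$, the top weight part of any fixed cubic is killed by $x\partial_z-2z\partial_y$, whose kernel on cubics is spanned by the same two forms. Hence $G=c\Delta+sP+rx^3$.

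Modulo scalars, the centralizer of $\psi$ is generated by two families. The maps $z\mapsto z+tx$, $y\mapsto y-2tz-t^2x$ fix $G$. The maps $y\mapsto y+\mu x$ add $3s\mu$ to $r$. For $c\neq0$ we thus get Q19 and Q20. For $c=0$ we get $P^\psi$, for which the extra term above is $3zx$. After scaling, this is N10.

Every unipotent $u\neq1$ is conjugate to $\phi$ or $\psi$, so the twist $\sigma=1$ is finished.

{\bf Case 4:} $\sigma$ has three distinct eigenvalues. Suppose $\det\sigma=1$. Then no word $v^2w$ in distinct letters $v,w$ is admissible. After a permutation, $G=s[xyz]+t[yxz]+rz^3$, which gives Q2, Q3, N11 or N12. Scalings preserve $(s:t)$, and permutations give the listed identifications. For Q2 these are visible in its relations $xy-ayx$, $zx-bxz$, $yz-czy$.

Suppose $\det\sigma\neq1$. Then $G$ is a combination of brackets $[v^2w]$. Draw an arrow $v\to w$ for each one that occurs, with loops for cubes. An arrow leads from an eigenvalue $\lambda$ to $\lambda^{-2}$. So at most one arrow leaves each letter, there is at most one loop, and there is no $2$-cycle. Any other letter pointing at the letter with a loop has eigenvalue $-1$. By non-degeneracy, each letter meets an arrow. Five graphs remain:
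\begin{center}
\begin{tabular}{ll@{\qquad\quad}ll}
$x\to y$, with a loop at $z$&N7&$x\to y\to z$, with a loop at $z$&Q10\\
$z\to x\to y$&N9&$x\to y\to z\to x$&Q11\\
$x\to y\leftarrow z$&Q9&&
\end{tabular}
\end{center}
The identifications come from the symmetries of the graphs.

{\bf Case 5:} $\sigma=(\alpha,\alpha,\gamma)$ with $\alpha\neq\gamma$. Put $U=\langle x,y\rangle$. The centralizer of $\sigma$ is $GL(U)\times\K^*$, and we may take $u\in\{1,\phi\}$. Write
$$
G=f+[qz]+[z^2l]+rz^3,\qquad f\in U^3,\quad q\in U^2,\quad l\in U,\quad r\in\K.
$$
The four terms can be non-zero only if $\alpha^3=1$, $\alpha^2\gamma=1$, $\alpha\gamma^2=1$ and $\gamma=1$ respectively.

Let $q\neq0$. Then $f=l=0$, and $r=0$ unless $\alpha=-1$. By non-degeneracy, $q$ is not a square. For $u=1$ we apply \S\ref{forms}(ii). The form $q=xy-ayx$ gives Q2 or Q3 if $a\neq0$, and N11 or N12 if $a=0$. The form $q=xy-yx+x^2$ gives Q7 or Q8. For $u=\phi$, the tensor $q$ is a multiple of $xy-yx+ax^2$, and the centralizer of $\phi$ does not change $a$. This gives Q14 or Q15.

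Let $q=0$. Then $f\neq0$ by non-degeneracy, so $\alpha^3=1$. Also, either $l\neq0$, $\gamma=-\alpha$, $r=0$, or else $l=0$, $\gamma=1$, $r\neq0$.

If $\alpha\neq1$, we may take $f=[x^2y]$ by \S\ref{forms}(i). For $l=0$ we get N7, whether $u=1$ or $u=\phi$. For $l=x$ we get $P$, hence N9. Otherwise we may take $l=y$. Then $u=1$, and we get Q9.

If $\alpha=1$, we may take $l=x$. The cubic $f$ involves $y$, which forces $u=1$. The non-constant polynomial $f(1,y)$ is determined up to a scalar and an affine change of $y$. Its normal forms are
$$
y,\qquad y^2,\qquad 3y^2+1,\qquad y^3,\qquad y^3+1,\qquad y^3+3y+a\ \ (a\text{ up to sign}).
$$
They give N9, Q9, Q12, N7, N8 (as in Case 0) and Q13.

{\bf Case 6:} $\sigma=\theta^{\pm1}$. By \S\ref{forms}(i), $G$ corresponds to a traceless matrix $X$ commuting with $u$, and the pair is taken up to conjugation and scaling of $X$. By weights, diagonal matrices correspond to $s[xyz]+t[yxz]$. Likewise, the matrix units $y\mapsto x$, $z\mapsto x$, $y\mapsto z$ correspond to multiples of $[x^2z]$, $[x^2y]$, $[z^2x]$. The matrix ${\rm diag}(1,1,-2)$ corresponds to a multiple of $\Delta$, since both are $SL(U)$-invariant.

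If $X$ has three eigenvalues, then $u=1$ and we get Q2 or N11, up to monomial substitutions. If $X$ has two, take $U$ and $\K z$ as its generalized eigenspaces. Then $G$ is a multiple of $\Delta+a[x^2z]$, and we get Q2, Q7 or Q14 as in Case 5. If $X$ has one eigenvalue, it is nilpotent. Non-degeneracy forces rank $2$, so $G=P$ and $u$ preserves the flag $\langle x\rangle\subset\langle x,z\rangle$. This gives N9.
\end{proof}

\begin{lemma}\label{pbw}
The algebras {\rm Q2--Q9, Q12, Q14--Q20}, and {\rm Q13} with $a^2=-4$, are exact and PBW.
\end{lemma}

\begin{proof}
Suppose that $\delta_yF$ is a tensor of rank $2$ in $x,z$ alone. Choose a basis $x_1,x_2$ of $\langle x,z\rangle$ in which it has no term $x_2^2$, and put $x_3=y$. Then $\delta_yF$ has leading word $x_2x_1$. Left and right derivatives commute, so $\delta_yR=\langle x_1,x_2\rangle$. Hence $x_3x_1$ and $x_3x_2$ are leading words too, and Lemma~\ref{words} applies.

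This covers Q2--Q9. It also covers Q14--Q20, because $\delta_y(G^u)=(u\otimes u^2)\delta_yG$ and both $\phi$ and $\psi$ preserve $\langle x,z\rangle$.

In Q13 with $a^2=-4$, the binary cubic has a double root. So $F=[w^2v]+[z^2x]$, where $v,w$ is a basis of $\langle x,y\rangle$ and $x\notin\K w$. Then $\delta_vF=w^2+cz^2$ with $c\neq0$, and the same argument works.

In Q12, the substitution $y\mapsto y+iz$ turns the relations into $i(zy+yz)+y^2+x^2$, $zx-xz$ and $yx+xy+2ixz$. Lemma~\ref{words} applies with $z>y>x$.
\end{proof}

\begin{lemma}\label{nonpbw}
The algebras {\rm Q1, Q10, Q11}, and {\rm Q13} with $a^2\neq-4$, are exact and not PBW.
\end{lemma}

\begin{proof}
In Q11 write $\sigma=(\alpha,\beta,\gamma)$. The coefficient matrices $(m_{jl})$ of $\delta_pF$ are
\begin{gather*}
\text{Q1: }\begin{pmatrix}p_1&ap_3&bp_2\\ bp_3&p_2&ap_1\\ ap_2&bp_1&p_3\end{pmatrix},\qquad
\text{Q11: }\begin{pmatrix}\alpha^2p_2&p_1&\gamma p_3\\ \alpha p_1&\beta^2p_3&p_2\\ p_3&\beta p_2&\gamma^2p_1\end{pmatrix},\\
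\text{Q10: }\begin{pmatrix}-p_2&p_1&0\\ \alpha p_1&p_3&p_2\\ 0&-p_2&p_3\end{pmatrix},\qquad
\text{Q13: }\begin{pmatrix}ap_1+p_2&p_1&-p_3\\ p_1&p_2&0\\ p_3&0&p_1\end{pmatrix}.
\end{gather*}
Suppose that all $2\times2$ minors vanish. In Q10 this gives $p_2=0$, and then $p=0$. In Q13 it gives $p_1=0$, and then $p=0$. In Q1 and Q11, the equations $m_{hh}m_{jl}=m_{hl}m_{jh}$ show that if one coordinate of $p$ is non-zero, then all are. In that case
$$
m_{11}m_{22}m_{33}=m_{12}m_{23}m_{31}=m_{21}m_{32}m_{13}
$$
gives $a^3=b^3=1$ or $\alpha\beta\gamma=1$ respectively, which is false. So \eqref{star} holds, and the algebras are exact.

Suppose that one of them is PBW, with respect to generators $X>Y>Z$. The dimension of $A_3$ is $9$ plus the number of overlaps of the three leading words. Hence there is exactly one overlap. A pair $vw,wv$ would give two. A square $v^2$ overlaps itself, so the other two words would avoid $v$ and not be squares; they would form such a pair. Thus no square is a leading word, and one of $YZ$, $ZY$ is. Each of our families is closed under reversal of words, so we may assume that it is $YZ$.

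All quadratic words below $YZ$ start with $Z$, so there is a relation $r=YZ+Zv$ with $v\in V$. Let $p$ be the $X$-coordinate. No relation contains the largest word $X^2$, so $\delta_p\delta_pR=0$ and hence $\delta_p\delta_pF=0$. Both $r$ and $\delta_pF$ lie in the kernel of $\delta_p$ on $R$. By \eqref{star}, this kernel has dimension at most $1$. Passing to commutative images, we conclude that {\it $p$ is a common zero of the relations, and the quadratic form $\delta_pF$ is singular.} We rule this out in the original coordinates.

In Q1 the three forms are the partial derivatives of a smooth cubic, up to a scalar. They have no common zero.

In Q10 the forms are $(1+\alpha)xy$, $-x^2$ and $y^2+z^2$. So $p_1=0$ and $p_2p_3\neq0$. The form $-p_2x^2+p_3(y^2+z^2)$ is non-singular.

In Q13 the forms are $ax^2+2xy+z^2$, $x^2+y^2$ and $0$. We may take $p_1=1$ and $p_2=\pm i$. Then the form $\delta_pF$ has determinant $\pm ia-2\neq0$.

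In Q11 the forms are $(1+\alpha)xy+\gamma^2z^2$ and its cyclic analogues. So $\pi=p_1p_2p_3\neq0$, and $\alpha^2p_1^3=-(1+\beta)\pi$ together with its cyclic analogues. The numbers $\alpha,\beta,\gamma$ are the cube roots of $\rho=\alpha^3$, which has order $3$. Four times the determinant of the form $\delta_pF$ is therefore
$$
\pi\Bigl(4\rho^2+(1+\rho)+\rho^2\sum_{\lambda^3=\rho}(1+\lambda)^2(1+\lambda^{-2})\Bigr)=(4-1+6)\rho^2\pi\neq0.\qedhere
$$
\end{proof}

\section{The non-exact algebras}

\begin{lemma}\label{nonex}
The algebras of Table $3$ have the listed series and are pairwise non-isomorphic. The algebras {\rm N1--N11} are PBW, while {\rm N12} and {\rm N13} are not Koszul.
\end{lemma}

\begin{proof}
Outside N12, N13 and N19, the listed relations form a Gr\"obner basis for the degree-lexicographic order with $x>y>z$. The only overlaps involving a non-monomial relation are $x^2y$ and $x^2z$ in the quadratic rows, and $x^3y$ and $x^4y$ in N17. They reduce to zero as the power of $x$ moves to the right. Counting normal words gives the series.

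For N12 and N13, compare words by length, then by degree in $x$, then lexicographically. The leading words are $yz$, $zx$, $xy$. Their overlaps add $z^3$ in N12. In N13 they add $y^3$ and $z^3$, after which $xy^3$ and $z^3x$ add $z^2y^2$. All overlaps then resolve. The normal words consist of powers of $x,z,y$ in this cyclic order and avoid the added words. For N19, take $y>x$; the overlaps add only $x^4$. Its normal words consist of alternating powers of $x$ and $y$, avoid $x^4$, and have all interior exponents at least $2$. Summing geometric series gives the three entries of the table.

The series $1/H_A(-t)$ has coefficient $-2$ at $t^5$ for N12, and at $t^4$ for N13. So these algebras are not Koszul.

It remains to separate algebras with equal series. Count the lines $\K v\subset V$ with $v^{k-1}\in R$. The counts are $2,1,0$ for N3--N5, then $3,2,1,1,1,0$ for N6--N11, and $2,1,0$ for N16--N18. Factoring out the unique such $v$ leaves two relations in N8, but only one in N9 and N10.

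In N4, N7 and N9, the parameter $a$ is the only scalar for which $R$ contains $v^2$ and $vw+awv$ with $v,w$ linearly independent. For N10 this scalar is $1$. However, N10 has a non-symmetric relation, whereas N9 with $a=1$ has none. Finally, an isomorphism within N17 preserves $\K x$, and every such substitution preserves $R$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Lemmas~\ref{nf24} and~\ref{nf33} show that the lists are complete, and their proofs supply a twisted potential for every entry. The algebras of Tables 1 and 2 are exact by Lemmas~\ref{ex24}, \ref{pbw} and~\ref{nonpbw}. They therefore have series $1/D$, and are non-degenerate and proper. For $k=3$, the complex \eqref{cx} is a linear resolution of $\K$, so they are Koszul. Lemmas~\ref{pbw} and~\ref{nonpbw} decide which are PBW.

For a proper algebra, $\dim(VR+RV)=2n^2-1$, and hence $VR\cap RV=\K F$. So two such algebras are isomorphic exactly when their twisted potentials are equivalent. This gives the isomorphism statements for Tables 1 and 2. It also shows that these algebras are potential algebras exactly when the twist $u^k\sigma$ is trivial.

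Lemma~\ref{nonex} covers Table 3. No series there equals $1/D$, so these algebras are not exact and do not occur in the other tables. Properness is read off from the series. The potential algebras among them are those found in Case 1 of Lemmas~\ref{nf24} and~\ref{nf33}. \qed

\section{Concluding remarks}

\begin{remark}
Every algebra of Table 3 is degenerate or has a monomial relation. So condition \eqref{star} is also necessary for exactness. For potentials of type $(3,3)$, this equivalence is the criterion of Mori and Smith \cite{MS}.
\end{remark}

\begin{remark}
Section 3 does not use the restriction on the characteristic. Proposition~\ref{crit} holds over every algebraically closed field, and Theorem~\ref{growth} over every field. The lower bound was proved for the quotients $A_F^{(j)}$, so it also applies to the completions studied in \cite{BW,IS3}.
\end{remark}

\end{document}
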